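# The index theorem in spaces of manifolds for pseudodifferential operators and compact Lie group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebert proved an index theorem for Dirac operators on the Galatius–Randal-Williams spectrum of manifolds, as a statement about weak maps of spectra. We extend it to elliptic pseudodifferential operators and to actions of arbitrary compact Lie groups, and we prove it as a homotopy between maps of genuine equivariant spectra. The operators may be linear over any unital graded Real $G$-$C^*$-algebra.

## 1. Introduction

### 1.1 Previous results

Ebert [E1] considers a spectrum whose $n$-th space classifies families of $d$-manifolds with a proper map to $\mathbb R^n$ and a Dirac operator linear over a $C^*$-algebra $A$. By Galatius and Randal-Williams [GRW], it is equivalent to a Madsen–Tillmann spectrum. Ebert constructs an analytic index with values in the $K$-theory spectrum of $A$, and identifies it with a topological index. His theorem has three restrictions.

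1. The operators must be of Dirac type. The introduction of [E1] excludes pseudodifferential operators, citing the need for $KR$-theory and analytic difficulties.
2. There is no group action.
3. The index is only a *weak* map: it commutes with the structure maps up to unspecified homotopies. The theorem gives a separate homotopy in each level. The resulting index formula [E1, Corollary 4.3] is asserted only after restriction to finite complexes.

Pseudodifferential and equivariant index theorems are classical as equalities in a single $K$- or $KK$-group. See Atiyah–Singer [AS], Mishchenko–Fomenko [MF], Connes–Skandalis [CS], Troitsky [T] and Kasparov [K3].

On the level of spectra, Galatius and Szűcs [GS] identified the equivariant spaces of manifolds for finite groups, without operators. Aretz [Ar] recently constructed stable, multiplicative analogues of Ebert's *topological* index. I know of no version of the index theorem in spaces of manifolds that removes any of the restrictions 1–3.

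### 1.2 New results

We remove all three. Let $G$ be a compact Lie group and $A$ a unital graded Real $G$-$C^*$-algebra. Let $\mathbf K_A$ be the genuine $G$-spectrum of equivariant $K$-theory with coefficients in $A$.

For $d\ge0$ and $k\in\{0,1\}$ we define a $G$-spectrum $\mathrm{Ell}^k_A(d)$. Its level at a representation $V$ classifies equivariant families of $d$-manifolds with a proper map to $V$ and an $A$-linear elliptic operator.

- For $k=0$ the operators are pseudodifferential of order zero. Their symbols are normalized to be unitary and are otherwise arbitrary. No condition is imposed on the symbol at infinity.
- For $k=1$ they are Ebert's weighted Dirac operators.

On closed fibres, the case $k=0$ covers elliptic operators of every order, by the usual deformation of a symbol $p$ to $p|p|^{-1}$. Let $\mathrm{MT}^k_A(d)$ be the Madsen–Tillmann spectrum whose tangential structure is the symbol.

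**Theorem A.** *There are maps of genuine $G$-spectra*
$$\mathrm{MT}^k_A(d)\xrightarrow{\ \iota\ }\mathrm{Ell}^k_A(d)\xrightarrow{\ \mathrm{ind}\ }\mathbf K_A,\qquad \mathrm{topind}:\mathrm{MT}^k_A(d)\to\mathbf K_A$$
*with the following properties.*

*(a) In level $V=0$, the map $\mathrm{ind}$ classifies the usual equivariant family index. The map $\mathrm{topind}$ is the product of the symbol with the $KR$-theoretic Thom class, given by (5.2).*

*(b) The map $\iota$ is an equivalence.*

*(c) The maps $\mathrm{ind}\circ\iota$ and $\mathrm{topind}$ are homotopic as maps of $G$-spectra.*

Put $\mathrm{PT}=\iota^{-1}$. Then $\mathrm{ind}\simeq\mathrm{topind}\circ\mathrm{PT}$. In particular, the index formula holds up to $G$-homotopy on the whole classifying space in every level. The case $G=1$, $k=1$ is Ebert's theorem with the word "weak" removed; Remark 5.3 compares the conventions.

Ebert also remarks that he knows no simple description of the index in positive levels for families. Section 6 gives one, with the following consequence.

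**Corollary B.** *Let $M\to X$ be a family over a closed $G$-manifold, with control map $f:M\to V$ and an elliptic operator $P$ with symbol $p$. Suppose that $0$ is a regular value of $f$ on every fibre, and put $Z=f^{-1}(0)$. Let $[p_Z]\in KR_G(T_v^*Z\times iV;A)$ be the class of $(\eta,\xi)\mapsto p(\eta,-\xi)$. Then $\mathrm{ind}(M,f,P)$ is the image of $[p_Z]$ under the Atiyah–Singer topological index*
$$KR_G(T^*_vZ\times iV;A)\to KR_G(X\times iV;A).$$

Here $iV$ is $V$ with the Real involution $\xi\mapsto-\xi$. Corollary B is an analogue, for equivariant pseudodifferential families, of Roe's partitioned manifold theorem and its multi-partitioned version [SZ].

### 1.3 Sources of the ideas

The overall plan, and the idea of adding a Clifford potential built from $f$, are Ebert's. Pseudodifferential operators with potentials were studied by Kottke [Ko]. The homotopy in (c) adapts Atiyah's rotation trick [At]. The proof of (b) uses scanning as in [GRW, GS], but no delooping theorem. It uses stabilization in place of transversality, as Bröcker and Hook [BH] do for equivariant bordism.

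## 2. Preliminaries

Manifolds are smooth, second countable and without boundary. Tensor products are graded and spatial. Ignoring all Real structures gives the complex version of everything below.

Fix a complete $G$-universe $\mathcal U$, exhausted by finite-dimensional subrepresentations $0=V_0\subset V_1\subset\cdots$. The letters $V,W$ denote finite-dimensional subrepresentations, orthogonal whenever we write $V\oplus W$.

### 2.1 Presheaves

We use a variant of the sheaf language of [MW]. A *presheaf* is a presheaf of spaces on the category of $G$-manifolds. Our examples take values in sets or groupoids. We identify a $G$-manifold with the presheaf it represents.

The *realization* $F\mapsto|F|$ is the colimit-preserving functor to the $\infty$-category of $G$-spaces with $|X|=X$. A map of presheaves is an *equivalence* if its realization is. A *homotopy* is a map $F\times\mathbb R\to F'$. A formula with a parameter in a closed interval gives a homotopy through a smooth surjection from $\mathbb R$ onto that interval. The word "locally" refers to invariant open covers.

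**Lemma 2.1.**

*(a) Realization preserves finite products. The presheaf of continuous $G$-maps to a $G$-space $Y$ realizes to $Y$.*

*(b) Let $a:F\to F'$ be locally surjective. Suppose that $X\times_{F'}F\to X$ is an equivalence for every $z\in F'(X)$ in the image of $a$. Then $a$ is an equivalence.*

*(c) The hypothesis of (b) holds if lifts along $a$ exist locally and form sets closed under convex combinations with smooth invariant coefficient functions, compatibly with pullback.*

*Proof.* Let $\Delta^p_e$ be the affine span of the standard simplex. For each closed subgroup $\Gamma\le G$,
$$|F|^\Gamma\simeq\operatorname{colim}_{[p]}F(G/\Gamma\times\Delta^p_e).$$
Indeed, both sides preserve colimits, and for $F=X$ the right side is the smooth singular complex of $X^\Gamma$. This gives (a).

Realization sends the Čech nerve of an invariant open cover to a colimit diagram, by [DI] applied to each fixed set. It therefore inverts the locally surjective monomorphism $\operatorname{im}a\to F'$. Now write $\operatorname{im}a$ as a colimit of representables. Pullback along $a$ preserves this colimit, which proves (b).

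In (c), a lift of $z$ is a section of $X\times_{F'}F\to X$. The straight-line homotopy retracts onto it. ∎

A *prespectrum* consists of pointed presheaves $F(V)$ and compatible structure maps $F(V)\wedge S^W\to F(V\oplus W)$. Its associated $G$-spectrum is
$$\operatorname{colim}_n\Sigma^{-V_n}\Sigma^\infty|F(V_n)|.$$
This uses only the maps between consecutive $V_n$. Its equivariant homotopy groups are the usual colimits over $n$.

### 2.2 The $K$-theory spectrum

Let $\Lambda_V=\Lambda^*(V\otimes\mathbb C)$, graded by parity. For $z\in V\otimes\mathbb C$ put $c(z)=(z\wedge)+(z\wedge)^*$. Let $a_j^*$ be exterior multiplication by the $j$-th vector of an orthonormal basis. The operators $\epsilon_j=a_j^*+a_j$ and $\epsilon_j'=i(a_j^*-a_j)$ are anticommuting odd self-adjoint involutions. We have
$$c(v+i\xi)=\sum_j(v_j\epsilon_j+\xi_j\epsilon'_j),\qquad c(z)^2=|z|^2,\qquad i\epsilon_j\epsilon_j'=2a_j^*a_j-1.\tag{2.1}$$

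Let $H$ be the symmetric Fock space of $\mathcal U\otimes\mathbb C$, trivially graded, with vacuum vector $\Omega$. It contains every irreducible representation infinitely often, so $H\cong H\otimes L^2[0,1]$. For a subspace $L\subset V$, Hermite functions give a real isometry
$$u_L:L^2(L)\cong\overline{\mathrm{Sym}}(L\otimes\mathbb C)\subset H.$$
It is natural for orthogonal maps, and sends the normalized Gaussian to $\Omega$.

Put $H_A=(H\oplus H^{\mathrm{op}})\otimes A$, where $H^{\mathrm{op}}$ is odd. Write $\mathbb K$ for compact operators, and $\mathcal K=\mathbb K(H_A)$. An isometric map $u$ of Hilbert modules, adjointable or not, induces a homomorphism $u_*$ on compact operators.

Let $\mathcal S=C_0(-1,1)$, graded by parity. We extend its elements by zero to $\mathbb R$. Define
$$K(V)=\mathrm{Hom}\big(\mathcal S,\ C_0(iV)\otimes\mathbb K(H\otimes H_A\otimes\Lambda_V)\big),$$
the $G$-space of graded Real $*$-homomorphisms with the point-norm topology, based at $0$.

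Call a regular self-adjoint operator $B$ *admissible* if $h(B)$ is compact for all $h\in\mathcal S$. An odd real admissible $B$, together with an embedding $u$ of its module, gives the point $h\mapsto u_*h(B)$. Every point $\varphi$ arises in this way: take the closed span of the range of $\varphi(\mathcal S)$, and the multiplier given by the identity function.

The structure map $K(V)\wedge S^W\to K(V\oplus W)$ is
$$(B,w)\longmapsto B+c(w+i\eta),\qquad\eta\in iW.\tag{2.2}$$
To see that it is well defined, take $h(t)=h_0(t^2)+th_1(t^2)$ with $h_0,h_1\in C_c[0,1)$. Such functions are dense in $\mathcal S$, and
$$h(B+c(z))=h_0(B^2+|z|^2)+(B+c(z))\,h_1(B^2+|z|^2).$$
So (2.2) depends only on $\varphi$ and $w$, is continuous, and vanishes for $|w|\ge1$.

This is the spectral picture of $K$-theory; compare [HG, J]. An admissible $B$ corresponds to the Kasparov cycle obtained by truncating $B$ to $[-1,1]$. For a compact pointed metrizable $G$-space $Y$ this gives
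$$[Y,K(V)]^G_*\cong KR_G((Y\setminus *)\times iV;A),$$
where $KR_G(T;A)=KKR^G(\mathbb C,C_0(T)\otimes A)$. The map (2.2) is multiplication by the Bott class $\beta_W=[c]\in KR_G(W\times iW)$. It is an isomorphism by equivariant Real Bott periodicity ([At], [K2, §5]). Hence the spaces $K(V)$ form an $\Omega$-$G$-spectrum. This is our model for $\mathbf K_A$.

**Lemma 2.2.** *Let $B$ be regular and self-adjoint. Suppose that for each $\delta>0$ there is a bounded self-adjoint $R$ such that $(B-i)^{-1}R(B+i)^{-1}$ is compact and*
$$\langle B\psi,B\psi\rangle+\langle\psi,R\psi\rangle\ge(1-\delta)\langle\psi,\psi\rangle$$
*on a core. Then $B$ is admissible.*

*Proof.* Let $h$ be real and supported in $[-a,a]$ with $a<1$. Choose $\delta<1-a^2$. The inequality extends to the domain of $B$. Applying it on the range of $h(B)$ gives
$$0\le(1-\delta-a^2)h(B)^2\le h(B)Rh(B).$$
The right side is compact, and closed ideals are hereditary. So $h(B)$ is compact. Such $h$ span a dense subspace of $\mathcal S$. ∎

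## 3. Spaces of $G$-manifolds

A *tangential structure* $\theta$ assigns a set $\theta(T)$ to each smooth $G$-vector bundle $T$ of rank $d$. It is contravariant for smooth equivariant fibrewise isomorphisms, and has one element over the empty base.

Let $\mathrm{Man}(V)(X)$ be the groupoid of tuples $(M,\pi,f,\ell)$, where:

- $\pi:M\to X$ is an equivariant submersion with $d$-dimensional fibres $M_x$;
- $f:M\to V$ is smooth and equivariant, and $(\pi,f):M\to X\times V$ is proper;
- $\ell\in\theta(T_vM)$, where $T_vM=\ker d\pi$.

The base point is the empty family. The structure map sends $M$ to the family $M\times W\to X\times S^W$ with control map $(f,w)$. Its fibres over $\infty$ are empty. For $G=1$ this is Ebert's $\mathrm{GRW}\theta$, with the embedding into $\mathbb R^\infty$ forgotten.

Let $\mathrm{MT}(V)(X)$ be the set of tuples $(U,L,s,\ell)$, where:

- $U\subset X$ is open and invariant;
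- $L\subset U\times V$ is a smooth $G$-subbundle of rank $d$, and $\ell\in\theta(L)$;
- $s$ is a smooth equivariant section of $L^\perp$, and $|s|\to\infty$ at $\overline U\setminus U$.

The structure map replaces $s$ by $(s,w)$. This is the model of the Madsen–Tillmann spectrum used in [E1]: its elements are maps to the Thom space of $L^\perp$. Each element gives a *linear family*, with $M=L$ and $f(x,y)=y+s(x)$.

**Theorem 3.1.** *For every compact Lie group $G$ and every $\theta$, the map $\mathrm{MT}\to\mathrm{Man}$ is an equivalence of $G$-spectra.*

*Proof.* Let $\mathrm{Emb}(V;W)$ consist of the families in $\mathrm{Man}(V)$ together with a smooth $G$-map $j:M\to W$ satisfying two conditions on each fibre:

- $j$ is injective on $M_x\cap f^{-1}(0)$;
- $(f,j)|_{M_x}$ is an immersion at the points of that set.

Put $\mathrm{Sc}(V)=\mathrm{Emb}(V;0)$. These form a subprespectrum of $\mathrm{Man}$ containing the linear families.

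**Step 1: $\mathrm{MT}(V)\to\mathrm{Sc}(V)$ is an equivalence.**

For a family in $\mathrm{Sc}(V)(X)$, put $\mu(x)=\min_{M_x}|f|\in[0,\infty]$. This function is continuous, because $\pi$ is a submersion and $(\pi,f)$ is proper.

A *radius* is a smooth invariant function $\delta:X\to(0,\infty)$ with the following property. Whenever $\mu(x)<\delta(x)$, the function $|f|^2$ on $M_x$ attains its minimum at a single point $m(x)$, this minimum is nondegenerate, and $f|_{M_x}$ is an immersion there.

Radii exist locally. If $f$ has no zero on $M_x$, take a constant smaller than $\mu$ near $x$. Otherwise $f$ has exactly one zero there. In a small convex fibre chart around it, $f$ is a fibrewise immersion and $|f|^2$ has positive definite fibrewise Hessian. By properness, this chart contains all points with small $|f|$ over a neighbourhood of $x$. So a small constant is a radius over that neighbourhood, and hence over its orbit.

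Radii are closed under convex combinations. By Lemma 2.1(c), adding a radius to the data changes neither $|\mathrm{Sc}(V)|$ nor $|\mathrm{MT}(V)|$.

Given a radius, the section $m$ is continuous on $\{\mu<\delta\}$ by properness and uniqueness. It is smooth by the implicit function theorem. Put $s=f\circ m$ and $L=df(m^*T_vM)$. Then $s\perp L$ and $|s|=\mu$.

Fix a smooth nonincreasing $\kappa:[0,\infty]\to[0,1]$ that equals $1$ near $0$ and is positive exactly on $[0,\frac12)$. Put $\rho=\kappa(\mu^2/\delta^2)$ and $U=\{\rho>0\}$. Define
$$r(M,f,\ell,\delta)=(U,L,s/\rho,\ell')\in\mathrm{MT}(V)(X),\tag{3.1}$$
where $\ell'$ is obtained from $\ell$ through $df/\rho:m^*T_vM\cong L$. The growth condition holds because $\mu=\delta/\sqrt2$ and $\rho=0$ on $\overline U\setminus U$.

We deform the original family to (3.1) in two stages, each with a parameter $\tau\in[0,1]$.

First, replace $f$ by $f/(1-\tau+\tau\rho)$, and delete the fibres over which the denominator vanishes. Properness is preserved, since $\mu>0$ at those points. This stage ends at $(M|_U,f/\rho)$.

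Second, let $\mathcal N\to U\times\mathbb R$ be the deformation to the normal cone of $M|_U$ along $m$. Its fibre is $M_x$ for $\tau\ne0$ and $T_{m(x)}M_x$ for $\tau=0$. In fibre coordinates centred at $m$, the projection $b:\mathcal N\to M$ is $(x,y,\tau)\mapsto(x,\tau y)$. Hence $\tau^{-1}db$ extends to a fibrewise isomorphism $T_v\mathcal N\to T_vM$, along which we pull back $\ell$. The map
$$F=s+(f\circ b-s)/\tau$$
extends smoothly to $\tau=0$, with value $s+df(y)$.

The map $F$ is fibrewise proper over $U\times[0,1]$. It suffices to consider a sequence with $x_n\to x\in U$, $0<\tau_n\to0$ and $F$ bounded. Along it, $|f-s|=O(\tau_n)$. By properness of $f$ and uniqueness of the minimum, its image in $M$ converges to $m(x)$. Since $f$ is an immersion there, the fibre coordinates are $O(\tau_n)$. So a subsequence converges in $\mathcal N$.

For $0<\tau\le1$ we also have
$$\tau|F|\ge|f|-(1-\tau)|s|\ge\tau\mu.$$
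Thus $|F/\rho|\ge\mu/\rho$, which tends to infinity at $\overline U\setminus U$. So $(\mathcal N,F/\rho)$ is a proper family over all of $X\times[0,1]$. It joins $(M|_U,f/\rho)$ to (3.1).

Both stages are natural and stay in $\mathrm{Sc}(V)$. For a linear family, the first stage consists of linear families and the second is constant. So, after radii are added, both composites of $r$ with the inclusion are homotopic to the maps forgetting the radius. This proves Step 1.

**Step 2: $\operatorname{colim}_n\mathrm{Emb}(V;V_n\ominus V)\to\mathrm{Man}(V)$ is an equivalence.**

The Mostow–Palais theorem [B, VI.4] gives a smooth $G$-map from $M$ to a representation that is an embedding near any given compact invariant subset. The set $f^{-1}(0)$ is proper over $X$, so our map is locally surjective.

Suppose a family over $X$ has a lift $j_0$. Let $J_n\to X$ be its presheaf of lifts with values in $V_n\ominus V$. For large $n'$, the target of $j_0$ embeds in $V_{n'}\ominus V_n$. Then $((1-\tau)j,\tau j_0)$ is a homotopy over $X$ from $J_n\to J_{n'}$ to a map that factors through a section. Hence, on every fixed set, the homotopy fibres of $|J_n|\to X$ have contractible colimit. Now apply Lemma 2.1(b).

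**Step 3: $\mathrm{Sc}\to\mathrm{Man}$ is a stable equivalence.**

Define
$$\phi:\mathrm{Emb}(V;W)\wedge S^W\to\mathrm{Sc}(V\oplus W)$$
by giving $M\times W$ the control map $(f,w-j)$. This is proper over $X\times S^W$, since $j$ is bounded wherever $(\pi,f)$ lies in a compact set. The map $\phi$ has two properties:

- its restriction to $\mathrm{Sc}(V)$, where $j=0$, is the structure map of $\mathrm{Sc}$;
- in $\mathrm{Man}(V\oplus W)$, the pointed homotopy $(f,w-\tau j)$ joins it to the structure map of $\mathrm{Man}$.

Let $\Gamma\le G$ be closed, and let $S$ be a representation sphere for $\Gamma$. By Step 2, a pointed $\Gamma$-map $S\to|\mathrm{Man}(V)|$ lifts to some $|\mathrm{Emb}(V;W)|$. By the second property, its suspension comes from $\mathrm{Sc}$. This proves surjectivity on $\pi_*^\Gamma$.

If a map $S\to|\mathrm{Sc}(V)|$ becomes null in $|\mathrm{Man}(V)|$, it is null in some $|\mathrm{Emb}(V;W)|$. By the first property, its suspension is null in $\mathrm{Sc}$. This proves injectivity. ∎

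## 4. The analytic index

### 4.1 Symbols and operators

Our two tangential structures on $T\to M$ both include a continuous equivariant field $q:M\to\mathcal K$ of even real projections. Its image $E$ is a bundle of finitely generated projective graded $A$-modules.

- An element of $\theta_0(T)$ also contains a continuous equivariant symbol $p:T^*\setminus0\to q\mathcal Kq$. It is odd, self-adjoint and homogeneous of degree $0$, with $p^2=q$ and $\overline{p(\eta)}=p(-\eta)$.
- An element of $\theta_1(T)$ instead contains a metric $g$ and a Clifford multiplication $\gamma:T^*\to q\mathcal Kq$. The latter is fibrewise linear, odd, real and skew-adjoint, with $\gamma(\eta)^2=-|\eta|_g^2q$. Here $q,g,\gamma$ are smooth and equivariant, and the symbol is $p=i\gamma$.

For compact $X'\subset X$, let $L^2_{X'}(M)$ be the Hilbert $C(X')$-module of fibrewise half-densities. Let $\Psi_{X'}$ be the norm closure of the compactly supported families of classical scalar pseudodifferential operators of order $0$. Our convention is that $D_j=-i\partial_j$ has symbol $\eta_j$. We use the standard symbol extension ([AS, IV], [CS])
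$$0\to\mathbb K(L^2_{X'}(M))\to\Psi_{X'}\to C_0(S_v^*M|_{X'})\to0,\tag{4.1}$$
where $S_v^*M$ is the vertical cosphere bundle. If $X'$ is invariant, $G$ acts continuously on (4.1). The sequence stays exact after tensoring with $\mathcal K$, because its quotient is nuclear.

A *controlled operator* on a family in $\mathrm{Man}(V)(X)$ is an odd, real, invariant family $P=(P_x)$ acting on $E$-valued half-densities. It must satisfy the following conditions over each compact $X'$.

1. If $k=0$, then $P$ is a bounded self-adjoint operator on $q(L^2_{X'}(M)\otimes H_A)$. For all $\varphi\in C_c(M)$, the operator $\varphi P$ lies in $\Psi_{X'}\otimes\mathcal K$ and has symbol $\varphi p$.
2. If $k=1$, then $P$ is a formally self-adjoint first-order differential operator. Its symbol is $\lambda p$ for a smooth positive invariant function $\lambda$.
3. In both cases, each commutator $[P,f_j]$ with a coordinate of $f$ is bounded and adjointable. It is initially understood as a form on compactly supported sections.

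For $k=1$ these are the weighted Dirac operators of [E1, §3.1], with moderating function $\sqrt\lambda$.

**Lemma 4.1.** *Controlled operators exist locally over $X$.*

*Proof.* For $k=1$, compose $\gamma$ with the connection $q\circ d$ and symmetrize, to obtain an invariant Dirac operator $P_1$. Take $P=\lambda^{1/2}P_1\lambda^{1/2}$ with $\lambda=(1+|df|_g^2)^{-1/2}$.

For $k=0$, work over a compact invariant $X'$. Choose a locally finite family $\psi_a\in C_c(V)$ with $\sum\psi_a^2=1$ and supports of diameter at most $1$. The functions $\varphi_a=\psi_a\circ f$ have compact support over $X'$.

By (4.1), choose $T_a\in q(\Psi_{X'}\otimes\mathcal K)q$ whose symbol is $p$ over $\operatorname{supp}\varphi_a$. Take its odd, real, self-adjoint part and truncate it by functional calculus, so that $\|T_a\|\le1$. Put
$$P'=\sum_a\varphi_aT_a\varphi_a.$$
This is the compression of $\bigoplus T_a$ by the isometry $\psi\mapsto(\varphi_a\psi)_a$, so $\|P'\|\le1$. It satisfies condition 1, since $\varphi P'$ is a finite sum.

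On $\operatorname{supp}\varphi_a$, the function $f_j$ differs by a constant from a function $f_{j,a}$ on $M$ that is bounded by $1$. Therefore
$$[P',f_j]=\sum_a\varphi_a[T_a,f_{j,a}]\varphi_a$$
has norm at most $2$.

Finally put $P=\int_G gP'g^{-1}\,dg$. Condition 1 is preserved because $G$ acts continuously on (4.1) and $p$ is invariant. Condition 3 is preserved because $G$ acts orthogonally on the span of the $f_j$. ∎

Let $\mathrm{Ell}^k_A(d)(V)(X)$ consist of:

- a family in $\mathrm{Man}(V)(X)$ for $\theta_k$;
- a controlled operator $P$;
- a continuous equivariant family of real isometries $u_x:L^2(M_x)\to H$.

Continuity means that $x\mapsto u_x(\psi|_{M_x})$ is continuous for every compactly supported continuous half-density $\psi$. The structure maps pull back $P$ and $u$. The new coordinates $w_j$ commute with $P$, so condition 3 persists.

**Lemma 4.2.** *The forgetful map $\mathrm{Ell}^k_A(d)\to\mathrm{Man}$ is a levelwise equivalence.*

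*Proof.* Forgetting $P$ is an equivalence by Lemmas 4.1 and 2.1(c).

An isometry $u^0$ exists by Kasparov's equivariant stabilization theorem [K1], which embeds any countably generated Real Hilbert $G$-$C_0(X)$-module in $C_0(X,H)$. Identify $H$ with $H\otimes L^2[0,1]$. Let $a_\tau$ and $b_\tau$ be the isometries that rescale $L^2[0,1]$ onto $L^2[0,1-\tau]$ and $L^2[1-\tau,1]$. Then
$$\sqrt{1-\tau}\,a_\tau u+\sqrt\tau\,b_\tau u^0$$
is a natural homotopy from any $u$ to $u^0$. Apply Lemma 2.1(b). ∎

### 4.2 The index map

For $\xi\in iV$, consider the operator
$$B=P+c(f+i\xi)\tag{4.2}$$
on half-densities with values in $E\otimes\Lambda_V$. It is odd, real and invariant.

**Proposition 4.3.** *Over $C_0(X'\times iV,A)$, the operator $B$ is regular, self-adjoint and admissible.*

*Proof.* Let $k=1$. Ebert proves that $B'=P+\sum f_j\epsilon_j$ is a self-adjoint family with compact resolvent ([E1, §3.2], using [E2, Theorems 1.14 and 2.40]). These properties do not involve the group action. The operator $c(i\xi)$ anticommutes with $B'$, so $B^2=B'^2+|\xi|^2$. Hence $B$ has compact resolvent over $X'\times iV$.

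Let $k=0$. The multiplication operator $Q=c(f+i\xi)$ is regular and self-adjoint. Since $P$ is bounded, so is $B$. Put
$$R=1-P^2-\sum_j[P,f_j]\epsilon_j.$$
On compactly supported sections, (2.1) gives
$$\langle B\psi,B\psi\rangle+\langle\psi,R\psi\rangle=\langle\psi,(1+|f|^2+|\xi|^2)\psi\rangle.$$

The operator $R$ is bounded. For $\varphi,\varphi'\in C_c(M)$, the operator $\varphi R\varphi'$ has zero symbol, so it is compact over $X'$ by (4.1). By properness, the multiplication operators $(Q\pm i)^{-1}$ vanish at infinity on $M|_{X'}\times iV$. Hence $(Q-i)^{-1}R(Q+i)^{-1}$ is compact. Since
$$(B+i)^{-1}=(Q+i)^{-1}\big(1-P(B+i)^{-1}\big),$$
the same holds with $B$ in place of $Q$. Lemma 2.2 applies. ∎

Define
$$\mathrm{ind}(M,f,P,u)=\big(h\mapsto u_*h(B)\big).$$
This is a continuous $G$-map $X\to K(V)$. It is natural in $X$, invariant under isomorphisms, and zero on empty fibres.

Replacing $f$ by $(f,w)$ replaces $B$ by $B+c(w+i\eta)$, which is exactly (2.2). So $\mathrm{ind}$ commutes strictly with the structure maps. For $V=0$ we have $B=P$, which represents the usual family index.

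## 5. Proof of Theorem A

### 5.1 Linear families

Write $\mathrm{MT}^k_A(d)$ for $\mathrm{MT}$ with the structure $\theta_k$. Let $(U,L,s,\ell)$ be an element over $X$. Identify $L^*$ with $L$ by the Euclidean metric of $V$. For $\eta\in L_x$ define
$$\sigma(\eta)=\begin{cases}\pi^{-d/2}\displaystyle\int_{L_x}p(\eta')e^{-|\eta-\eta'|^2}\,d\eta'&k=0,\\[2mm] \lambda\, p(\eta)&k=1.\end{cases}$$
Here $\lambda=(d/\sum_j|e_j|_g^2)^{1/2}$ for a Euclidean orthonormal basis $(e_j)$ of $L_x^*$. If $d=0$, put $\sigma=0$.

The function $\sigma$ is smooth in $\eta$, with jointly continuous derivatives. Its first derivatives are bounded by a constant depending only on $d$. Moreover, for every $\delta>0$ and uniformly over compact subsets of $U$,
$$\sigma(\eta)^2-\sum_j\|\partial_j\sigma(\eta)\|\ge1-\delta\quad\text{on $E$, for large }|\eta|.\tag{5.1}$$
For $k=1$ this holds because $\sigma^2=\lambda^2|\eta|_g^2$. For $k=0$, uniform continuity of $p$ on the sphere gives $\sigma-p\to0$ and $\partial_j\sigma\to0$ at infinity.

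The Fourier multiplier $P=\sigma(D)$ is a controlled operator on the linear family. Condition 3 follows from $[\sigma(D),y_j]=-i(\partial_j\sigma)(D)$. Condition 2 is clear. For condition 1, note that $\sigma$ extends continuously to the radial compactification of $L$, with boundary value $p$. Locally it is therefore a uniform limit of finite sums of scalar classical symbols times elements of $\mathcal K$.

Together with $u=u_L$, this defines
$$\iota:\mathrm{MT}^k_A(d)\to\mathrm{Ell}^k_A(d).$$
The structure maps change only $s$, so $\iota$ is a map of prespectra. It is an equivalence by Theorem 3.1 and Lemma 4.2. This proves Theorem A(b).

Write $\xi=\xi^L+\xi^\perp$ according to $V=L\oplus L^\perp$. Define $\mathrm{topind}$ by the family of bundle endomorphisms
$$\sigma(-\xi^L)+c(s+i\xi^\perp)\quad\text{on}\quad\Omega\otimes E\otimes\Lambda_{L^\perp}\subset H\otimes H_A\otimes\Lambda_V.\tag{5.2}$$
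Its square is $\sigma(-\xi^L)^2+|s|^2+|\xi^\perp|^2$. So it is admissible by (5.1), and gives the base point where $|s|\ge1$. We extend it by the base point outside $U$. It commutes strictly with the structure maps. This completes Theorem A(a).

### 5.2 The rotation

For $t\in[0,\pi/2]$ put
$$\alpha=D\cos t-\xi^L\sin t,\qquad\beta=D\sin t+\xi^L\cos t.$$
On $L^2(L)\otimes E\otimes\Lambda_L\otimes\Lambda_{L^\perp}$, with $y$ the coordinate on $L$, define
$$Q_t=\sum_{j=1}^d(y_j\epsilon_j+\beta_j\epsilon'_j),\qquad B_t=\sigma(\alpha)+Q_t+c(s+i\xi^\perp).\tag{5.3}$$
These formulas do not depend on the orthonormal basis of $L$. Hence $B_t$ is $G$-invariant. It is odd, and it is real for the involution $\xi\mapsto-\xi$.

**Proposition 5.1.** *For compact $X'\subset U$, the family $B=(B_t)$ is regular, self-adjoint and admissible over $C_0(X'\times[0,\pi/2]\times iV,A)$.*

*Proof.* The assertions are local in $X'$ and do not involve $G$, so we may trivialize $L$ isometrically. Apply the Fourier transform, so that $D=\eta$ and $y_j=i\partial/\partial\eta_j$. As initial domain, take the sections with compact support in $(\eta,\xi)$ whose $\eta$-derivatives of all orders are jointly continuous.

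*Self-adjointness.* Write $B=Y+T$. Here $Y=\sum y_j\epsilon_j$ is regular and self-adjoint, with the initial domain as a core, and $T$ is a continuous self-adjoint multiplication operator.

Fix a smooth compactly supported radial cutoff $0\le\chi\le1$ that equals $1$ on the unit ball. Put $\chi_n(v)=\chi(v/n)$. Let $\psi$ lie in the initial domain. Choose a bounded self-adjoint multiplication operator $T_n$ that equals $T$ wherever $\eta\in\operatorname{supp}\chi_n$ and $\xi$ lies in the $\xi$-support of $\psi$. The section
$$\psi_n=\chi_n(\eta)(Y+T_n\pm i)^{-1}\psi$$
has compact support and lies in the domain of $Y$. So it lies in the domain of the closure of $B$, and
$$(B\pm i)\psi_n=\chi_n\psi+[Y,\chi_n](Y+T_n\pm i)^{-1}\psi.$$
This tends to $\psi$, because $\|[Y,\chi_n]\|=O(1/n)$. Thus $B\pm i$ have dense range, and the closure of $B$ is regular and self-adjoint.

*The square.* Let $N=\sum a_j^*a_j$ be the degree operator on $\Lambda_L$. We have
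$$[y_j,\beta_l]=i\sin t\,\delta_{jl},\qquad[y_j,\sigma(\alpha)]=i\cos t\,(\partial_j\sigma)(\alpha).$$
By (2.1), on the initial domain,
$$Q_t^2=|y|^2+|\beta|^2+\sin t\,(2N-d),\tag{5.4}$$
$$B_t^2=Q_t^2+\sigma(\alpha)^2+i\cos t\sum_j\epsilon_j(\partial_j\sigma)(\alpha)+|s|^2+|\xi^\perp|^2.\tag{5.5}$$

Fix $\delta>0$. Since $Q_t^2\ge0$, (5.1) gives a nonnegative $\varphi\in C_c(\mathbb R^d)$ such that
$$B^2+\varphi(\alpha)\ge1-\delta.\tag{5.6}$$
Using (5.4) instead of $Q_t^2\ge0$, we obtain a constant $C$ such that
$$B^2\ge|y|^2+|\beta|^2+|\xi^\perp|^2-C.\tag{5.7}$$

*Compactness.* By (5.7), the operators $(1-\chi_n(y))(B+i)^{-1}$ and $(1-\chi_n(\beta,\xi^\perp))(B+i)^{-1}$ have norm $O(1/n)$. Hence $\varphi(\alpha)(B+i)^{-1}$ is the norm limit of
$$\varphi(\alpha)\,\chi_n(\beta,\xi^\perp)\,\chi_n(y)\,(B+i)^{-1}.$$
For every $t$,
$$|\alpha|^2+|\beta|^2+|\xi^\perp|^2=|\eta|^2+|\xi|^2.$$
So $\varphi(\alpha)\chi_n(\beta,\xi^\perp)$ is a continuous function of $(t,\eta,\xi)$ with compact support. The product of a compactly supported function of $D$ with a compactly supported function of $y$ is compact on $L^2(\mathbb R^d)$. Here that product is norm-continuous in $(t,\xi)$ and has compact support in $\xi$. The identity of $E\otimes\Lambda_V$ is also compact.

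Therefore $\varphi(\alpha)(B+i)^{-1}$ is compact. Now (5.6) and Lemma 2.2 show that $B$ is admissible. ∎

**Proposition 5.2.** *The formula $h\mapsto(u_L)_*h(B_t)$ defines a homotopy of maps of prespectra from $\mathrm{ind}\circ\iota$ to $\mathrm{topind}$.*

*Proof.* By Proposition 5.1, it defines a continuous $G$-map $U\times[0,\pi/2]\to K(V)$. The last summand of $B_t$ anticommutes with the others, so $B_t^2\ge|s|^2$. The map therefore equals the base point where $|s|\ge1$, and extends continuously over $X$. It is natural in $X$.

Replacing $s$ by $(s,w)$ adds $c(w+i\eta)$ to $B_t$, with $\eta\in iW$. So the homotopy commutes strictly with all structure maps.

At $t=0$ we have
$$B_0=\sigma(D)+c(y+s+i\xi),$$
which is (4.2) for the linear family. The closures agree, because (4.2) is a self-adjoint extension of the essentially self-adjoint operator $B_0$.

At $t=\pi/2$ we have
$$B_{\pi/2}=\sigma(-\xi^L)+c(s+i\xi^\perp)+Q_{\pi/2},$$
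and the three summands anticommute. By (5.4),
$$Q_{\pi/2}^2=|y|^2+|D|^2-d+2N$$
is the harmonic oscillator. Its kernel is spanned by the even, $O(L)$-invariant vector $e^{-|y|^2/2}\otimes1$, and its other eigenvalues are at least $2$.

So for $h\in\mathcal S$, the operator $h(B_{\pi/2})$ vanishes on the orthogonal complement of $\ker Q_{\pi/2}$. The isometry $u_L$ identifies the kernel with $\Omega\otimes E\otimes\Lambda_{L^\perp}$. There $B_{\pi/2}$ equals (5.2). ∎

This proves Theorem A(c). ∎

**Remark 5.3.** Let $G=1$, $k=1$ and $V=\mathbb R^n$. Ebert's index cycle is $P+\sum f_j\epsilon_j$, with Clifford action $e_j=a_j^*-a_j$. Adding $i\sum\xi_je_j$ implements the Bott isomorphism
$$KKR(\mathrm{Cl}^{n,0},-)\cong KKR(\mathbb C,C_0(i\mathbb R^n)\otimes-),$$
and produces exactly (4.2). The same operation turns his topological index into (5.2), with $\sigma(\xi^L)$ in place of $\sigma(-\xi^L)$. The sign also appears in [E1, §4.2], where it is removed by conjugating with the grading of $E$. We keep it, because for graded $A$ that conjugation twists the module structure by the grading automorphism.

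## 6. An explicit formula, and the proof of Corollary B

Let $X$ be a closed $G$-manifold and $z=(M,f,P,u)\in\mathrm{Ell}^k_A(d)(V)(X)$. Since $f^{-1}(0)$ is compact, there is a map $j:M\to W$ as in the definition of $\mathrm{Emb}(V;W)$. Put
$$e=(-f,j):M\to V\oplus W.$$
The family $\phi(z,j)$ from Step 3 of Theorem 3.1 has control map $(0,w)-e$. Since $X\times S^W$ is compact, every small constant $\delta$ is a radius for it.

Suppose $(0,w)$ is at distance less than $\delta/\sqrt2$ from $e(M_x)$. Let $e(m)$ be the nearest point, and put
$$\nu=(0,w)-e(m),\qquad L=de(T_mM_x),\qquad\rho=\kappa(|\nu|^2/\delta^2).$$
Let $\sigma_m$ be the function of §5.1 for the symbol transported to $L$ by $de$.

**Proposition 6.1.** *The class $\beta_W\cdot\mathrm{ind}(z)\in KR_G(X\times W\times i(V\oplus W);A)$ is the extension by zero of the family*
$$\sigma_m(\zeta^L)+c(\nu/\rho+i\zeta^\perp)\quad\text{on }E_m\otimes\Lambda_{L^\perp},\qquad\zeta\in i(V\oplus W).\tag{6.1}$$

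*Proof.* By Steps 3 and 1 of Theorem 3.1, the $W$-fold suspension of $z$ is homotopic in $\mathrm{Man}$ to the linear family $r(\phi(z,j),\delta)$. These homotopies are empty over $X\times\{\infty\}$. So this linear family represents $\mathrm{PT}(z)$; it is the Pontryagin–Thom collapse.

Its normal vector is $\nu/\rho$. Its symbol is transported by $-de/\rho$. The positive factor $1/\rho$ does not affect $\sigma$, and the minus sign cancels the one in (5.2). Hence its topological index is (6.1). Apply Theorem A and the fact that $\mathbf K_A$ is an $\Omega$-spectrum. ∎

For $V=0$, formula (6.1) is the product of the symbol with the Thom class of the complexified normal bundle, extended by zero from a tubular neighbourhood. This is the Atiyah–Singer class $j_![p]$. We recover the classical formula $\mathrm{ind}(P)=\beta_W^{-1}j_![p]$.

*Proof of Corollary B.* The map $(\pi,f)$ is a proper submersion over a neighbourhood of $X\times\{0\}$. Radial transport for an invariant connection identifies a neighbourhood of $Z$ with $Z\times V_{<a}$, where $V_{<a}$ is a small ball and $f$ is the projection. In particular $T_vM|_Z=T_vZ\oplus V$. The class $[p_Z]$ does not depend on this splitting, since splittings form a convex set.

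Choose $j$ so that near $Z$ it is the projection to $Z$ followed by an equivariant embedding $Z\to W$. For small $\delta$, the point $m$ minimizing $|f|^2+|w-j|^2$ lies in this product neighbourhood, and hence on $Z$. Then $L=V\oplus dj(T_mZ_x)$, and $L^\perp$ is the normal space of $j(Z_x)$ in $W$.

For $\zeta=(\xi,\eta)\in V\oplus W$ we have $de^*\zeta=(dj^*\eta,-\xi)$. So (6.1) is $j_![p_Z]$. Proposition 6.1 gives
$$\mathrm{ind}(z)=\beta_W^{-1}j_![p_Z],$$
which is the topological index of $[p_Z]$. ∎
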